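\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\Oh}{O_{\mathrm{Hdg}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Van Geemen--Sarti involutions up to conjugacy]{Van Geemen--Sarti involutions and symplectic involutions on projective K3 surfaces, up to conjugacy}
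\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to conjugacy, the van Geemen--Sarti involutions (translations by a 2-torsion section of an elliptic fibration) of an arbitrary complex projective K3 surface, together with the associated 2-isogenies. They correspond to orbits of explicit subgroups of the discriminant group of the transcendental lattice. There are at most $276480$ classes, and this bound is attained. We also count all the symplectic involutions and decide which of them are van Geemen--Sarti involutions; all of them are if the Picard number is at least 19. We list the resulting numbers for the general K3 surfaces with 2-elementary N\'eron--Severi group, which include the double planes studied by Comparin and Garbagnati.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complex projective K3 surface, with Picard number $\rho$ and transcendental lattice $T$. An involution of $X$ is symplectic if it fixes the holomorphic 2-forms. The minimal resolution $Y$ of the quotient is then a K3 surface, and the map $X\dashrightarrow Y$ is called a 2-isogeny. The most accessible examples are the van Geemen--Sarti involutions, that is, the translations by a section of order 2 of an elliptic fibration (cf.\ \cite{vGS}). Comparin and Garbagnati \cite{CG} asked how many symplectic involutions a given K3 surface has. They classified the van Geemen--Sarti involutions, and their 2-isogenies, on the double planes $X_{(r,22-r,\delta)}$ branched along rational curves. Following \cite{Og} and \cite{Kl}, they list the elliptic fibrations by their reducible fibers and torsion sections. Such a list does not tell which translations are conjugate in $\Aut(X)$, nor whether there are other symplectic involutions. In this paper we answer both questions, for every projective K3 surface.

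The lists of fibrations were extended to the other 2-elementary N\'eron--Severi groups in \cite{GSal}, and the surfaces of this kind which have a symplectic involution were determined in \cite{GSar}. Van Geemen--Sarti involutions on other special families are studied in \cite{Ko} and \cite{BL}, and the families of Picard number 11 with such an involution were recently classified in \cite{G}. For an arbitrary K3 surface there are double coset formulas which count the elliptic fibrations (\cite{FV}) and the Enriques involutions (\cite{Oh}, \cite{SV}) up to automorphisms. The first of these does not count translations, since inequivalent fibrations can give conjugate involutions. We do not enumerate fibrations at all. We start from the work of Nikulin \cite{N4}, used also in \cite{Me} and \cite{Ma}, in which a symplectic involution gives a primitive embedding of $T$ in $U^3\oplus E_8(-2)$ and the quotient is described by an overlattice of $T$. We determine which overlattices occur and how many involutions give each of them. The tools are a version of Witt's theorem for this non-unimodular lattice, and strong approximation in the manner of Miranda and Morrison \cite{MM}.

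In Section \ref{sec:back} we attach to a symplectic involution $\sigma$ a subgroup $D_\sigma$ of the discriminant group of $T$, which is a quadratic space over $\F_2$. Section \ref{sec:pairs} contains the lattice theory, and in Section \ref{sec:exist} we find all the subgroups $D_\sigma$ (Theorem \ref{thm:exist}). In Section \ref{sec:conj} we count the conjugacy classes with a given $D_\sigma$ (Theorem \ref{thm:count}). In general the answer is a finite double coset formula, and for $\rho\geq16$ there is exactly one class. This range is optimal: for each $9\leq\rho\leq15$ the number is unbounded.

Section \ref{sec:vgs} contains the main result, Theorem \ref{thm:main}: \emph{on every projective K3 surface, the conjugacy classes of van Geemen--Sarti involutions correspond bijectively to the subgroups which satisfy the inequalities of Definition \ref{def:adm} with $k=3$, taken modulo Hodge isometries of $T$.} It follows that there are never more than $276480$ classes, and that this number is reached. It also follows that a symplectic involution is a van Geemen--Sarti involution whenever $\rho\geq19$, or $X$ is a Kummer surface, or the involution defines a Shioda--Inose structure. For $\rho=18$ we find all the exceptions.

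In Section \ref{sec:2el} we apply this to the surfaces $X_{(r,a,\delta)}$ with 2-elementary N\'eron--Severi group; the numbers are collected in Section \ref{sec:tables}. For instance, the eleven sections of order 2 listed in \cite{CG} on $X_{(20,2,1)}$ give only two conjugacy classes. On $X_{(13,9,1)}$ the single entry of that list gives $1632$ classes, out of $9860$ classes of symplectic involutions.

\section{Background materials}\label{sec:back}
\subsection{Lattices}\label{subsec:lattices}
Lattices are non-degenerate. We write $x\cdot y$ for the bilinear form and put $Q(x)=x^2/2$. For an even lattice $L$ we denote by $L(m)$ the same module with the form multiplied by $m$, by $L^\vee$ its dual, and by $q_L:A_L=L^\vee/L\to\Q/2\Z$ its discriminant form. We put $L_p=L\otimes\Z_p$ and $L_\Q=L\otimes\Q$. The lattice $L$ is 2-elementary if $A_L\simeq(\Z/2\Z)^a$. In this case $\delta=0$ if $q_L$ has integer values and $\delta=1$ otherwise. We use three results of Nikulin \cite[Theorems 3.6.2, 1.14.2, 1.9.5]{N2}.
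\begin{itemize}
\item[(L1)] An even indefinite 2-elementary lattice is determined by its signature $(s_+,s_-)$, $a$ and $\delta$. Its discriminant form is determined by $a$, $\delta$ and $s_+-s_-$ modulo 8.
\item[(L2)] Let $L$ be even and indefinite, and let $l_p$ be the minimal number of generators of the $p$-part of $A_L$. Assume that $\rk L\geq l_p+2$ for all odd $p$, and that $q_{U(2)}$ is an orthogonal summand of $q_L$ if $\rk L=l_2$. Then $L$ is unique in its genus and $O(L)\to O(q_L)$ is surjective.
\item[(L3)] For every even lattice $L$, the map $\prod_pO(L_p)\to O(q_L)$ is surjective.
\end{itemize}
Here $U$ is the even unimodular lattice of signature $(1,1)$. We take $E_8$ positive definite, and we denote by $N$ the Nikulin lattice, which is negative definite of rank 8 and 2-elementary with $a=6$, $\delta=0$. Put
$$\Lambda_4=U^3\oplus E_8(-2),\qquad \Lambda_3=U^2\oplus N.$$
The lattice $\Lambda_k$ has signature $(k-1,k+7)$, $a=2k$ and $\delta=0$. By (L1) it is unique in its genus, and $\Lambda_4\simeq U(2)\oplus\Lambda_3$.

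Let $V$ be a non-degenerate quadratic space over $\Q$ and let $\A$ be the ring of finite adeles. We denote by $\theta$ the homomorphism (determinant, spinor norm) on $O(V)$, $O(V_p)$ and $O(V_\A)$. It sends the reflection $s_x$ to $(-1,Q(x))$, the second entry being taken modulo squares. If $V$ is indefinite and $\dim V\geq3$, then $\theta(O(V))=\{\pm1\}\times\Q^*/\Q^{*2}$, and the kernel of $\theta$ in $O(V)$ is dense in its kernel in $O(V_\A)$ (strong approximation); see \cite[101:8, 104:4]{OM}.

\subsection{Quadratic spaces over finite fields}\label{subsec:finite}
Quadratic spaces $(W,q)$ over $\F_p$ are allowed to be degenerate. Orthogonality, the radical and non-degeneracy refer to the polar form $q(x+y)-q(x)-q(y)$. A vector $x$ is singular if $q(x)=0$. By Witt's theorem, an isometry between two subspaces of a non-degenerate space extends to the whole space, also for $p=2$ (cf.\ \cite[Theorem 7.4]{T}). We denote by $\uu$ the hyperbolic plane, by $\vv$ the anisotropic plane, and by $[c]$ the line with form $cx^2$. For $p=2$ one has $\vv^2\simeq\uu^2$, $\vv\oplus[1]\simeq\uu\oplus[1]$ and $[1]^2\simeq[1]\oplus[0]$.

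\begin{definition}
We denote by $h(W)$ the least $m$ such that $W$ is isometric to a subspace of $\uu^m$.
\end{definition}

\begin{lemma}\label{lem:h}
If $W=\uu^w\oplus W_0$ and $W_0$ contains no hyperbolic plane, then $h(W)=\dim W-w$. In particular $h(W)\leq\dim W$ and $h(W\oplus[0])=h(W)+1$.
\end{lemma}
\begin{proof}
By Witt's theorem we may assume $w=0$. If $\beta$ is a bilinear form with $\beta(x,x)=q(x)$, then $x\mapsto(x,\beta(x,-))$ embeds $W$ in the hyperbolic space $W\oplus W^*\simeq\uu^{\dim W}$. Conversely let $W\subset\uu^m$. A singular vector outside the radical of $W$ would lie in a hyperbolic plane of $W$. So the singular vectors of $W$ form a subspace $R$ orthogonal to $W$. The subspace $W/R$ of $R^\perp/R\simeq\uu^{m-\dim R}$ is anisotropic, hence it meets a maximal totally singular subspace trivially. Thus $\dim W/R\leq m-\dim R$.
\end{proof}

\subsection{Symplectic involutions on K3 surfaces}\label{subsec:sympl}
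Throughout, $X$ is a complex projective K3 surface, $\rho$ is its Picard number and $T=T_X$. We refer to \cite{H} for the Torelli theorem and the other standard facts on K3 surfaces. The Weyl group of $X$, generated by the reflections in the $(-2)$-classes of $\NS(X)$, acts trivially on $T$ and simply transitively on the chambers of the positive cone. The group $\Oh(T)$ of Hodge isometries of $T$ is finite and cyclic. It is $\{\pm1\}$ if $\rho$ is odd, and also if $\rk T\geq3$ and the period is very general.

Let $\sigma$ be a symplectic involution of $X$. Then $\sigma^*$ is equivalent to the involution of $\Lambda_{K3}=U^3\oplus E_8(-1)^2$ which exchanges the last two summands (\cite{N1}, \cite{Mo}). So the invariant lattice $M_\sigma\subset H^2(X,\Z)$ is isometric to $\Lambda_4$ and contains $T$, and $M_\sigma^\perp\simeq E_8(-2)$.

Let $\pi:X\dashrightarrow Y$ be the associated 2-isogeny. The primitive closure of the lattice spanned by the eight exceptional curves of $Y$ is a copy of $N$. By \cite[Proposition 1.8]{vGS},
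\begin{equation}\label{eq:pi}
\pi^*(N^\perp)=2M_\sigma^\vee,\qquad (\pi^*y)^2=2y^2,\quad \pi_*\pi^*y=2y\quad\text{for }y\in N^\perp.
\end{equation}

\begin{definition}
We put $T_\sigma=T_\Q\cap M_\sigma^\vee$ and $D_\sigma=T_\sigma/T\subset A_T$.
\end{definition}

From \eqref{eq:pi} one gets Nikulin's description of the quotient (\cite{N4}, cf.\ \cite[Proposition 2.1]{Ma}):
\begin{equation}\label{eq:TY}
\tfrac12\pi^*:T_Y\longrightarrow T_\sigma(2)\quad\text{is a Hodge isometry.}
\end{equation}
The bilinear form of $N$ has rank at least 2 modulo every prime, so (L2) applies to $\NS(Y)$. Hence a Hodge isometry from $T_Y$ to the transcendental lattice of a K3 surface extends to the second cohomology groups. Thus \eqref{eq:TY} determines $Y$ up to isomorphism.

\section{Embeddings of pairs of lattices}\label{sec:pairs}
To keep track of $T_\sigma$ we embed two nested lattices at the same time. The results of this section are Propositions \ref{prop:local} and \ref{prop:global}. For a unimodular $L$, the first one is the classical Witt theorem over $\Z_p$ (cf.\ \cite[Chapter I]{Kn}).

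\begin{definition}
Let $R$ be $\Z$ or $\Z_p$. A pair $(S,S')$ over $R$ consists of an $R$-lattice $S$ with $Q(S)\subset R$ and a module $S\subset S'\subset\frac12S$ such that $S\cdot S'\subset R$ and $y^2\in R$ for all $y\in S'$.

Let $L$ be a lattice such that $(L,L^\vee)$ is a pair. An embedding of $(S,S')$ in $L$ is an isometric linear map $\varphi:S_\Q\to L_\Q$ such that $\varphi^{-1}(L)=S$ and $\varphi^{-1}(L^\vee)=S'$.
\end{definition}

For example, $(\Lambda_k,\Lambda_k^\vee)$ is a pair, and $(T,T_\sigma)$ is a pair embedded in $M_\sigma$. A pair has the following \emph{residual spaces}:
\begin{itemize}
\item $C_p=S/pS$ for $p$ odd and $C_2=S/2S'$, with the form $Q$ modulo $p$;
\item $D=S'/S$, with the form $y^2$ modulo 2.
\end{itemize}
Over $\Z_p$ only $C_p$ and $D$ are relevant, and for odd $p$ we have $S'=S$ and $D=0$.

The \emph{dual pair} of $(S,S')$ is $(S'(2),(\frac12S)(2))$. Passing to it exchanges $C_2$ and $D$. The dual pair of $(L,L^\vee)$ consists again of a lattice, $L^\vee(2)$, and of its dual lattice. The residual spaces $C_p(L)$, $D(L)$ of $(L,L^\vee)$ are non-degenerate. For $L=\Lambda_k$ they are
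\begin{equation}\label{eq:res}
C_p\simeq\uu^{k+3}\ \ (p\text{ odd}),\qquad C_2\simeq\uu^3,\qquad D\simeq\uu^k.
\end{equation}
For $k=4$ this holds because $E_8/pE_8\simeq\uu^4$ for all $p$, and for $k=3$ it follows by cancelling $U(2)$.

Consider a pair over $\Z_p$. We call \emph{adapted basis} a family of vectors $x_i\in S$, $y_j\in S'$ lifting bases of $C_p$ and of $D$. By Nakayama's lemma, $\{x_i,y_j\}$ is then a basis of $S'$ and $\{x_i,2y_j\}$ is a basis of $S$. An embedding induces injective isometries of the residual spaces. Conversely, an isometric map which sends an adapted basis to a part of an adapted basis of $(L,L^\vee)$, respecting the two kinds of vectors, is an embedding.

\begin{lemma}\label{lem:vector}
Let $(L,L^\vee)$ be a pair over $\Z_p$. Let $x_1,\dots,x_c\in L$ be independent in $C_p(L)$ and let $y_1,\dots,y_d\in L^\vee$ be independent in $D(L)$. Let $x\in L$ and $\alpha_i,\beta_j\in\Z_p$, with $\alpha_i\equiv x\cdot x_i$ modulo $p$.
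\begin{enumerate}[i)]
\item There is $\tilde x\in x+pL^\vee$ with $\tilde x\cdot x_i=\alpha_i$ and $\tilde x\cdot y_j=\beta_j$ for all $i,j$.
\item If $x,x_1,\dots,x_c$ are independent in $C_p(L)$ and $\gamma\equiv Q(x)$ modulo $p$, one can also require $Q(\tilde x)=\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $d=0$ unless $p=2$. The vectors $x_i,2y_j$ are part of a basis of $L$. So there is $w\in L^\vee$ with $w\cdot x_i=(\alpha_i-x\cdot x_i)/p$ and $w\cdot2y_j=\beta_j-x\cdot y_j$. The vector $x+pw$ satisfies i).

For ii), replace $x$ by this vector. Now $x,x_i,y_j$ are part of a basis of $L^\vee$. So there is $z\in L$ orthogonal to all the $x_i,y_j$, with $z\cdot x=1$. We have
$$Q(x+ptz)=Q(x)+p\,(t+p\,Q(z)\,t^2),$$
and by Hensel's lemma this equals $\gamma$ for some $t\in\Z_p$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $(S,S')$ and $(L,L^\vee)$ be pairs over $\Z_p$. Then $(S,S')$ embeds in $L$ if and only if its residual spaces are isometric to subspaces of $C_p(L)$ and $D(L)$ respectively. Any two embeddings differ by an element of $O(L)$.
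\end{proposition}
\begin{proof}
Fix injective isometries of the residual spaces into those of $L$, and an adapted basis of $(S,S')$. Suppose that images of some of the basis vectors have been chosen, with the prescribed residues and the right scalar products. Then an image of any further basis vector can be chosen with the same properties. For a vector $x_i$ this is Lemma \ref{lem:vector}, and for a vector $y_j$ it is the same lemma applied to the dual pair of $(L,L^\vee)$. So every partial choice extends to an embedding. Starting from the empty choice we get the existence.

Now regard $(S,S')$ as contained in $(L,L^\vee)$ through one embedding, and let $\varphi$ be another. Complete the adapted basis of $(S,S')$ to one of $(L,L^\vee)$. By Witt's theorem, the maps induced by $\varphi$ on the residual spaces extend to isometries of $C_p(L)$ and $D(L)$. By the first paragraph, $\varphi$ extends to an embedding of $(L,L^\vee)$ in $L$, that is, to an element of $O(L)$.
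\end{proof}

\begin{proposition}\label{prop:global}
Let $k\in\{3,4\}$. A pair $(S,S')$ over $\Z$ of signature $(s_+,s_-)$ embeds in $\Lambda_k$ if and only if $s_+\leq k-1$, $s_-\leq k+7$ and
$$h(C_p)\leq k+3\ \text{ for all odd }p,\qquad h(C_2)\leq3,\qquad h(D)\leq k.$$
\end{proposition}
\begin{proof}
The conditions are necessary by \eqref{eq:res}. If they hold, Proposition \ref{prop:local} gives an embedding $\varphi_p$ over each $\Z_p$, and there is an embedding over $\mathbb{R}$. By the Hasse--Minkowski theorem we may assume $S_\Q\subset\Lambda_k\otimes\Q$. For almost all $p$ this inclusion is an embedding of pairs over $\Z_p$, and we put $g_p=1$. For the other primes we extend $\varphi_p$ to $g_p\in O(\Lambda_k\otimes\Q_p)$. The lattice with localizations $g_p^{-1}(\Lambda_k\otimes\Z_p)$ contains $(S,S')$ as an embedded pair. It lies in the genus of $\Lambda_k$, so it is isometric to $\Lambda_k$.
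\end{proof}

\section{Symplectic involutions: possibilities and existence}\label{sec:exist}
We now determine the subgroups of $A_T$ of the form $D_\sigma$. They are contained in
$$E_X=\{x\in A_T\ |\ 2x=0,\ q_T(x)\in\Z/2\Z\},$$
which is a subgroup of $A_T$ and, with the form $q_T$, a quadratic space over $\F_2$. For a subspace $D\subset E_X$ let $T_D$ be its inverse image in $T^\vee$. The pairs with first member $T$ are exactly the $(T,T_D)$. We put
$$\kappa_X=3-h(T/2T_{E_X}).$$

\begin{definition}\label{def:adm}
Let $k\in\{3,4\}$. A subspace $D\subset E_X$ is $k$-admissible if
$$h(D)\leq k,\qquad \codim_{E_X}D\leq\kappa_X,$$
and moreover $\rho\geq13-k$ and $h(T/pT)\leq k+3$ for all odd primes $p$.
\end{definition}

The last two conditions do not involve $D$. By Lemma \ref{lem:h}, the condition at $p$ is automatic if $\rho\geq16$, and also if $\rho\geq11$ and $p$ does not divide $\det T$.

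The surjection $T/2T_D\to T/2T_{E_X}$ preserves $Q$, and its kernel has dimension $c=\codim_{E_X}D$. Hence $T/2T_D\simeq (T/2T_{E_X})\oplus[0]^c$ and $h(T/2T_D)=3-\kappa_X+c$. Since $T$ has signature $(2,20-\rho)$, Proposition \ref{prop:global} says that
\begin{equation}\label{eq:adm}
D\text{ is $k$-admissible}\iff(T,T_D)\text{ embeds in }\Lambda_k.
\end{equation}

The surjectivity in the next proposition is due to Nikulin \cite{N4}; we include its proof.

\begin{proposition}\label{prop:torelli}
Sending $\sigma$ to the inclusion $T\subset M_\sigma\simeq\Lambda_4$ gives a bijection from the conjugacy classes of symplectic involutions in $\Aut(X)$ to the primitive embeddings $T\to\Lambda_4$ modulo $O(\Lambda_4)\times\Oh(T)$. Moreover, each primitive embedding is the restriction of an isometry $M_\sigma\to\Lambda_4$ for some $\sigma$.
\end{proposition}
\begin{proof}
The map is clearly well defined. Let $\varphi:T\to\Lambda_4\subset\Lambda_{K3}$ be a primitive embedding, and let $S$ be the orthogonal complement of $\varphi(T)$ in $\Lambda_{K3}$. It contains $E_8(-2)$, which is unimodular at the odd primes. If the 2-part of $A_S$ needs $\rk S$ generators, then $S(\frac12)$ is integral, so $E_8(-2)$ is an orthogonal summand of $S$. Thus (L2) applies to $S$. As $\NS(X)$ is in the genus of $S$, the map $\varphi$ extends to an isometry $H^2(X,\Z)\to\Lambda_{K3}$.

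The exchange of the two copies of $E_8(-1)$ becomes a Hodge isometry $s$ of $H^2(X,\Z)$. Since $E_8(-2)$ has no $(-2)$-vectors, no $(-2)$-class is orthogonal to $\NS(X)^s$. So $s$ fixes an interior point of a chamber. A conjugate of $s$ under the Weyl group then fixes an ample class, and it is induced by a symplectic involution $\sigma$. The Weyl group is trivial on $T$, so $\sigma$ has the required property.

Suppose now that an isometry $g:M_\sigma\to M_\tau$ restricts to a Hodge isometry of $T$. The Weyl group of $E_8$ surjects onto $O(E_8/2E_8)=O(q_{E_8(-2)})$. Hence $g$ extends to a Hodge isometry of $H^2(X,\Z)$ with $g\sigma^*=\tau^*g$. Changing its sign if needed, we find $w$ in the Weyl group of $X$ such that $wg$ preserves the ample cone $\mathcal{A}$. The isometry $\tau^*$ normalizes the Weyl group and preserves both $\mathcal{A}$ and $g\mathcal{A}=w^{-1}\mathcal{A}$. By simple transitivity it commutes with $w$. So $wg$ is induced by an automorphism, which conjugates one involution into the other.
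\end{proof}

Together with \eqref{eq:adm} this proves the following.

\begin{theorem}\label{thm:exist}
A subspace $D\subset E_X$ equals $D_\sigma$ for some symplectic involution $\sigma$ of $X$ if and only if it is $4$-admissible.
\end{theorem}

\section{Symplectic involutions: conjugacy classes}\label{sec:conj}
Fix a symplectic involution $\sigma$. Let $\nu(\sigma)$ be the number of conjugacy classes of symplectic involutions $\tau$ such that $D_\tau$ is in the $\Oh(T)$-orbit of $D_\sigma$. By \eqref{eq:TY} all these involutions have isomorphic quotients $Y$. By Theorem \ref{thm:exist}, the total number of classes on $X$ is the sum of the numbers $\nu$ over the orbits of 4-admissible subspaces.

Put $M=M_\sigma$, let $V$ be the orthogonal complement of $T$ in $M_\Q$, and let
$$K=V\cap M=\NS(X)^\sigma,\qquad K'=V\cap M^\vee.$$
The space $V$ has signature $(1,\rho-9)$. Let $B\subset O(q_K)$ be the group of those $b$ such that, for some $\eta\in\Oh(T)$, the map $\eta\oplus b$ preserves the subgroup $M/(T\oplus K)$ of $A_T\oplus A_K$. In the rest of the section we prove the following theorem and show that the bound in a) is optimal.

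\begin{theorem}\label{thm:count}
One has
\begin{equation}\label{eq:nu}
\nu(\sigma)=\sum_{J}\,|O(J)\backslash O(q_K)/B|,
\end{equation}
where $J$ runs over the isometry classes in the genus of $K$ and $O(J)$ acts through an isometry $q_J\simeq q_K$. If $\rho\geq11$, this number is a power of $2$. It is equal to $1$ in each of the following cases:
\begin{enumerate}[a)]
\item $\rho\geq16$;
\item $M_\sigma$ has an orthogonal summand $P\simeq U(2)$ which is orthogonal to $T$;
\item $\NS(X)$ is 2-elementary.
\end{enumerate}
\end{theorem}

\subsection{The general formula}
Let $G_p$ be the group of the $g\in O(V_p)$ such that $1_T\oplus g$ preserves $M_p$. The product $G=\prod_pG_p$ is an open subgroup of $O(V_\A)$. Let $\widetilde G\supset G$ be the group of the $g\in O(V_\A)$ such that $\eta\oplus g$ preserves $\prod_pM_p$ for some $\eta\in\Oh(T)$. We claim that
\begin{equation}\label{eq:adelic}
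\nu(\sigma)=|O(V)\backslash O(V_\A)/\widetilde G|.
\end{equation}

For $g\in O(V_\A)$ let $M^g\subset M_\Q$ be the lattice with localizations $(1\oplus g_p)M_p$. It is isometric to $\Lambda_4$ and $(T,T_\sigma)$ is embedded in it. By Proposition \ref{prop:torelli} it defines one of the classes counted by $\nu(\sigma)$.

Conversely, each of these classes is represented by an embedding of $(T,T_\sigma)$ in a lattice $\widetilde M\simeq\Lambda_4$. By Witt's theorem over $\Q$ we can identify $\widetilde M_\Q$ with $M_\Q$ by an isometry which is the identity on $T$. Proposition \ref{prop:local} gives $g_p\in O(V_p)$ with $\widetilde M_p=(1\oplus g_p)M_p$, and we can take $g_p=1$ for almost all $p$. So $\widetilde M=M^g$.

Finally, $M^g$ and $M^{g'}$ define the same class if and only if $(\eta\oplus\gamma)M^g=M^{g'}$ for some $\eta\in\Oh(T)$ and $\gamma\in O(V)$. This means $g'^{-1}\gamma g\in\widetilde G$, and \eqref{eq:adelic} follows.

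The classes in the genus of $K$ are the double cosets $O(V)\backslash O(V_\A)/\prod_pO(K_p)$. The group $\widetilde G$ is the inverse image of $B$ under the map $\prod_pO(K_p)\to O(q_K)$, which is surjective by (L3). Sorting the double cosets in \eqref{eq:adelic} by the class of $J=gK$ gives \eqref{eq:nu}.

Let $\rho\geq11$, so that strong approximation applies to $V$. If $\theta(g)=\theta(g')$, then $g'g^{-1}\in O(V)\,gGg^{-1}$, so $g$ and $g'$ lie in the same double coset. Therefore $\nu(\sigma)$ is the order of the elementary abelian 2-group
$$\theta(O(V_\A))\,/\,\theta(O(V))\,\theta(\widetilde G).$$

\begin{lemma}\label{lem:one}
Let $\rho\geq11$. Assume that $\theta(G_p)$ contains $\{\pm1\}\times\Z_p^*$ for all odd $p$ and that $\theta(G_2)$ contains $(1,5)$. Then $\nu(\sigma)=1$.

The assumption at a prime $p$ holds if $K_p$ or $K'_p(2)$ contains a unimodular sublattice of rank $2$.
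\end{lemma}
\begin{proof}
Multiplying an element of $\theta(O(V_\A))$ by one of $\{\pm1\}\times\Q^*$, we can make all the spinor norms units. We can also arrange that, at the prime 2, the determinant is 1 and the spinor norm is 1 modulo 4. The result lies in $\theta(G)$.

The lattices $K_p$ and $K'_p(2)$ are even. On an even unimodular $\Z_p$-lattice of rank 2 the form $Q$ represents all units, by Hensel's lemma. The reflections in the corresponding vectors preserve $M_p$, respectively $M_p^\vee$, so they lie in $G_p$. They have determinant $-1$, and the products of two of them have every unit as a spinor norm.
\end{proof}

\subsection{Cases a) and b)}
Let $\rho\geq16$, so $\rk T\leq6$. For odd $p$, the subspace $T/pT$ has less than half the dimension of $C_p(M)\simeq\uu^7$. For $p=2$, the dimensions of $T/2T_\sigma\subset\uu^3$ and $D_\sigma\subset\uu^4$ add up to $\rk T$. So one of these two subspaces has less than half the dimension of its ambient space.

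In each case the orthogonal complement of the subspace has more than half the dimension, so it contains a non-degenerate plane. By Lemma \ref{lem:vector} i), applied to $(M_p,M_p^\vee)$ or to its dual pair, a basis of this plane lifts to two vectors orthogonal to $T$. They span a unimodular sublattice of $K_p$ or of $K_2'(2)$. Lemma \ref{lem:one} gives a).

In case b), $P_p\subset K_p$ is unimodular for odd $p$, and $K'(2)$ contains $(\frac12P)(2)\simeq U$. So Lemma \ref{lem:one} applies if $\rho\geq11$. Otherwise $K=P$ and $M=T\oplus K$. Then $B=O(q_K)$, and \eqref{eq:nu} gives 1 by (L1).

\subsection{Case c)}
Now $T$ is 2-elementary. For odd $p$ the lattice $K_p$ is unimodular and $G_p=O(K_p)$. The orthogonal projection of $M$ to $V$ is $K'^\vee$, and its projection to $T_\Q$ lies in $T^\vee\subset\frac12T$. Hence
\begin{equation}\label{eq:2el}
2K'^\vee\subset K\subset K'.
\end{equation}
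If $g\in O(K_2')$ is congruent to 1 modulo 2, then $(g-1)K_2'^\vee\subset2K_2'^\vee\subset K_2$. So \emph{$G_2$ contains all the isometries of $K_2'$ congruent to $1$ modulo $2$.}

Let $\rho\geq11$. We have to show that $(1,5)\in\theta(G_2)$. Two vectors of the even lattice $K_2'(2)$ with odd product span a unimodular sublattice, so we may assume that $K_2'$ is integral. By \eqref{eq:2el}, $K_2'=L_0\oplus L_1(2)$ with $L_0,L_1$ unimodular. One of these two lattices, say $L$, has rank at least 2. If $L$ is odd, it has an orthogonal basis $e_1,e_2,\dots$, and we take $g=s_{e_1}s_{e_1+2e_2}$. If $L$ is even, we choose $e,f\in L$ with $Q(e)$ a unit and $e\cdot f=1$, and we take $g=s_es_{e+4f}$. In both cases $g\equiv1$ modulo 2 and $\theta(g)=(1,5)$.

Let $\rho=10$. Then $\det T=2^a$ with $a\equiv\rk T\equiv0$ modulo 2, and $\det M=-2^8$. So $V$ is a hyperbolic plane. The even lattice $K'(2)$ has a basis with $e^2=0$, $e\cdot f=m$, $f^2=2l$. By \eqref{eq:2el} its discriminant group is killed by 4, so $m$ divides 4. The group $SO(V)$ is the multiplicative group, acting by
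$$e\mapsto\lambda e,\qquad f\mapsto\lambda^{-1}f+\tfrac lm(\lambda-\lambda^{-1})e.$$
For $\lambda\in\Z_2^*$ we have $\lambda\equiv\lambda^{-1}$ modulo 8, so this isometry is congruent to 1 modulo 2. Hence $G$ contains $\prod_p\Z_p^*$. Any element of $O(V_\A)$ can be moved into $SO(V_\A)$, using $O(V)$ at the prime 2 and $G_p$ at the odd primes. Since $\A^*=\Q^*\prod_p\Z_p^*$, there is one double coset.

If $\rho=9$, then $O(V_p)=\{\pm1\}$ for all $p$. This group is $G_p$ for odd $p$, and the sign at 2 is absorbed by $O(V)$. Theorem \ref{thm:count} is proved.\qed

\subsection{Picard number at most 15}
\begin{proposition}\label{prop:many}
Let $9\leq\rho\leq15$ and $s\geq1$. There is a K3 surface of Picard number $\rho$ with a symplectic involution $\sigma$ such that $\nu(\sigma)\geq2^{s-1}$.
\end{proposition}
\begin{proof}
Put $m=\rho-8$ and let $\ell$ be a product of $s$ distinct odd primes. Let $K=\langle4\ell\rangle\oplus\langle-4\ell\rangle^{m-1}$, and let $K'$ be generated by $K$ and the halves of $\min(m,4)$ of its basis vectors. This is a pair with $\dim C_p\leq7$, $\dim C_2\leq3$ and $\dim D\leq4$. It embeds in $\Lambda_4$ by Proposition \ref{prop:global}.

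The complement $T$ of $K$ in $\Lambda_4$ has signature $(2,12-m)$ and is primitive in $\Lambda_{K3}$. A very general period in $T$ gives a K3 surface of Picard number $\rho$ with $\Oh(T)=\{\pm1\}$. By Proposition \ref{prop:torelli} it has a symplectic involution $\sigma$ with $\NS(X)^\sigma\simeq K$, and $\widetilde G=\pm G$.

Let $p$ divide $\ell$. Since $M_p$ is unimodular, every $g\in G_p$ acts trivially on $K_p^\vee/K_p\simeq K_p/pK_p$, so $\det g=1$. Thus the determinants at these primes map the double cosets in \eqref{eq:adelic} onto the quotient of $\{\pm1\}^s$ by the diagonal.
\end{proof}

\section{Van Geemen--Sarti involutions and their isogenies}\label{sec:vgs}
We first recognize the van Geemen--Sarti involutions from the embedding $T\subset M_\sigma$. The classification then follows from the previous sections.

\begin{proposition}\label{prop:U2}
A symplectic involution $\sigma$ is a van Geemen--Sarti involution if and only if $M_\sigma$ has an orthogonal summand $P\simeq U(2)$ which is orthogonal to $T$.
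\end{proposition}
\begin{proof}
Let $\sigma$ be the translation by a section $t$ of order 2. Let $s$ be the zero section, which is disjoint from $t$, and let $f$ be the class of a fiber. The invariant classes $f$ and $e=s+t+f$ span a lattice $P\simeq U(2)$. We have $(s+t)\cdot x=2\,s\cdot x$ for $x\in M_\sigma$. Moreover $f\in2M_\sigma^\vee$ by \eqref{eq:pi}, because $f$ is the pull-back of the class of a fiber of the quotient fibration. So $\frac12P\subset M_\sigma^\vee$. This means that the orthogonal projection of $M_\sigma$ to $P_\Q$ lies in $P$, so $P$ is a summand.

Conversely, let $P$ be given, with a basis $e,f$ such that $e^2=f^2=0$, $e\cdot f=2$ and $f$ is effective. Suppose that $f\cdot R<0$ for a smooth rational curve $R$, and put $R'=\sigma(R)$. The class $R-R'$ lies in $E_8(-2)$, so its square is divisible by 4 and $R\cdot R'$ is even. If $R\cdot R'\geq2$, the effective class $R+R'$ lies in the closed positive cone, which contradicts $f\cdot(R+R')<0$. So either $R=R'$ or $R\cdot R'=0$.

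Accordingly, $s_R$ or $s_Rs_{R'}$ commutes with $\sigma^*$ and is trivial on $T$. It sends $P$ to another summand of the same kind, and it lowers the degree of $f$ with respect to a fixed ample class. After finitely many steps we may assume that $f$ is nef.

The vector $e/2\in M_\sigma^\vee$ is the orthogonal projection of a class $z\in H^2(X,\Z)$. This class is orthogonal to $T$, hence algebraic, and $z\cdot f=1$. So $f$ is the class of a fiber of a genus one fibration whose generic fiber has a divisor of degree 1. This fibration has a section, and it is preserved by $\sigma$.

By \eqref{eq:pi}, $f=\pi^*y$ for some $y\in N^\perp$. If $\sigma$ acted non-trivially on the base, a general fiber would map isomorphically onto a smooth genus one curve in $Y$ of class $\pi_*f=2y$. This is impossible, since the class of such a curve on a K3 surface is primitive. So $\sigma$ is an automorphism of the generic fiber. Being symplectic, it preserves the invariant differential, so it is the translation by a point of order 2.
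\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be any complex projective K3 surface.
\begin{enumerate}[i)]
\item A symplectic involution $\sigma$ of $X$ is a van Geemen--Sarti involution if and only if $D_\sigma$ is $3$-admissible.
\item The map $\sigma\mapsto D_\sigma$ induces a bijection from the conjugacy classes of van Geemen--Sarti involutions in $\Aut(X)$ to the $\Oh(T)$-orbits of $3$-admissible subspaces of $E_X$.
\item The target $Y$ of the 2-isogeny which corresponds to $D$ is the unique K3 surface whose transcendental lattice is Hodge isometric to $T_D(2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sigma$ be a van Geemen--Sarti involution and let $P$ be as in Proposition \ref{prop:U2}. The complement of $P$ in $M_\sigma$ is isometric to $\Lambda_3$ by (L1), and $(T,T_\sigma)$ is embedded in it. So $D_\sigma$ is 3-admissible by \eqref{eq:adm}.

Conversely, let $D$ be 3-admissible. Embed $(T,T_D)$ in the second summand of $\Lambda_4\simeq U(2)\oplus\Lambda_3$. Propositions \ref{prop:torelli} and \ref{prop:U2} give a van Geemen--Sarti involution $\tau$ with $D_\tau=D$, and $\nu(\tau)=1$ by Theorem \ref{thm:count} b). So every symplectic involution $\sigma$ with $D_\sigma$ in the orbit of $D$ is conjugate to $\tau$, and therefore is itself a van Geemen--Sarti involution. This proves i) and ii). Statement iii) follows from \eqref{eq:TY} and the lines after it.
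\end{proof}

\subsection{Large Picard number}
A symplectic involution is a Morrison--Nikulin involution, or defines a Shioda--Inose structure, if $Y$ is a Kummer surface and $\pi_*$ induces a Hodge isometry $T(2)\simeq T_Y$ (cf.\ \cite{Mo}).

\begin{corollary}\label{cor:large}
Let $\rho\geq16$. For a symplectic involution $\sigma$ the following are equivalent:
\begin{enumerate}[i)]
\item $\sigma$ is a van Geemen--Sarti involution;
\item $h(D_\sigma)\leq3$;
\item there is a rational map $\psi:Y\dashrightarrow X$ of degree $2$ with $\pi^*\psi^*T=2T$.
\end{enumerate}
These conditions hold for every $\sigma$ if $\rho\geq19$ or if $X$ is a Kummer surface. They also hold for the Morrison--Nikulin involutions, and any two of these on $X$ are conjugate.
\end{corollary}
\begin{proof}
The subspace $D_\sigma$ is 4-admissible and $h(T/pT)\leq\rk T\leq6$. So i) and ii) are equivalent by Theorem \ref{thm:main}.

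If i) holds, let $\psi$ be the dual isogeny on the generic fiber. Then $\pi^*\psi^*$ multiplies the 2-form by 2, so it is the multiplication by 2 on $T$. Suppose that iii) holds, and let $\tau$ be the covering involution of $\psi$, which is symplectic. By \eqref{eq:TY}, applied to $\pi$ and to $\psi$, the map $\frac12\pi^*$ identifies $(T_Y,T_\tau)$ with the dual pair of $(T,T_\sigma)$. Hence $D_\sigma\simeq T_Y/2T_\tau\subset C_2(M_\tau)\simeq\uu^3$, which is ii).

If $\rho\geq19$, then $\dim D_\sigma\leq3$. If $X$ is a Kummer surface, then $T=L(2)$ with $L$ primitive in $U^3$, so $E_X\simeq L/2L\subset\uu^3$. A Morrison--Nikulin involution has $\rho\geq17$, and $D_\sigma=0$ by \eqref{eq:TY} and a comparison of discriminants.
\end{proof}

\begin{corollary}\label{cor:18}
Let $\rho=18$. Then $X$ has a symplectic involution which is not a van Geemen--Sarti involution if and only if $T=L(2)$, where $L$ is even and $(L/2L,Q)$ contains no hyperbolic plane. Such an involution is unique up to conjugacy.
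\end{corollary}
\begin{proof}
Since $\rk T=4$, a subspace $D\subset E_X$ has $h(D)>3$ if and only if $T_D=\frac12T$ and $D$ contains no hyperbolic plane. In this case $L=T_D(2)$ is even and $D\simeq L/2L$. Conversely, for $T=L(2)$ as in the statement, $\kappa_X=3$ and $D=E_X$ is 4-admissible. We conclude by Theorems \ref{thm:exist} and \ref{thm:count} a).
\end{proof}

The lattice $T=U(4)^2$ is an example, so the bound $\rho\geq19$ is optimal. Another example is the surface of \cite[Example 2.6]{Ma}, for which Ma shows that a certain 2-isogeny has no rational map of degree 2 in the opposite direction.

\subsection{Optimal bounds}
In contrast with Proposition \ref{prop:many} we have the following.

\begin{corollary}\label{cor:bound}
A projective K3 surface has at most $276480$ conjugacy classes of van Geemen--Sarti involutions. Equality holds if $T\simeq U(2)^2\oplus A_2(-2)^2\oplus\langle-8\rangle$, where $A_2$ is the positive definite root lattice.

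For $\rho=20,19,18,17,16$, the maximal number of conjugacy classes of symplectic involutions is $5$, $16$, $66$, $342$, $2110$ respectively. Every Kummer surface of Picard number $17$ has exactly $342$.
\end{corollary}
\begin{proof}
A 3-admissible subspace has dimension at most 6 and codimension at most 3, so we may assume $\dim E_X\leq9$. If $\dim E_X\leq8$, there are at most $1+255+10795+97155<276480$ subspaces of codimension at most 3.

Let $\dim E_X=9$. Then the 3-admissible subspaces are isometric to $\uu^3$. If there is one, then $E_X\simeq W\oplus[0]^j$ with $W$ as below. Each copy of $\uu^3$ in $W$ has $2^{6j}$ lifts to $E_X$, and the counts of Section \ref{subsec:counts} give:
$$\begin{array}{c|ccccc}
W&\uu^3&\uu^3\oplus[1]&\uu^4&\uu^3\oplus\vv&\uu^4\oplus[1]\\ \hline
j&3&2&1&1&0\\
\text{copies of }\uu^3\text{ in }W&1&36&4320&1632&5440\cdot36\\
\text{copies of }\uu^3\text{ in }E_X&262144&147456&276480&104448&195840
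\end{array}$$
This proves the bound.

Every even lattice of signature $(2,n-2)$ with $n\leq10$ is the transcendental lattice of a projective K3 surface \cite[Corollary 2.10]{Mo}. If $T=L(2)$ with $L$ even, then $E_X\simeq L/2L$ and $\kappa_X=3$. For the lattice in the statement, $E_X\simeq\uu^2\oplus\vv^2\oplus[0]\simeq\uu^4\oplus[0]$. For odd $p$ the form on $T/pT$ has rank at least 7, so $h(T/pT)\leq9-3$. Finally $\rho=13$ is odd, so $\Oh(T)=\{\pm1\}$ acts trivially on $E_X$. Thus the bound is attained.

The other five numbers count the subspaces of codimension at most 3 in $\F_2^{22-\rho}$, so they are upper bounds by Theorem \ref{thm:count} a). They are attained if $T=L(2)$ with $L$ even, $h(L/2L)\leq4$ and $\Oh(T)=\{\pm1\}$. This holds for $L=\langle2\rangle\oplus\langle4\rangle$. It holds, with a very general period, for any even $L$ of rank 3 or 4, and for any even $L\supset U^2$ of rank 5 or 6. It also holds for the Kummer surfaces of Picard number 17.
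\end{proof}

\section{Involutions on the surfaces $X_{(r,a,\delta)}$}\label{sec:2el}
Let $X_{(r,a,\delta)}$ be a K3 surface whose N\'eron--Severi group is 2-elementary of rank $r$, with invariants $a$ and $\delta$. The 75 possible triples are listed in \cite{N3}. Put $g=(22-r-a)/2$. The double planes of \cite{CG} are the surfaces with $g=0$.

\begin{proposition}\label{prop:table}
On $X=X_{(r,a,\delta)}$, the conjugacy classes of symplectic (resp.\ van Geemen--Sarti) involutions correspond bijectively to the $\Oh(T)$-orbits of $4$-admissible (resp.\ $3$-admissible) subspaces. The numbers $n_4$ and $n_3$ of these subspaces are given in Section \ref{subsec:table}, and they are zero for the triples not listed there.

In particular, $n_4$ and $n_3$ are the numbers of conjugacy classes if $X$ is very general in its family, or $r$ is odd, or $r=20$.
\end{proposition}
\begin{proof}
The bijections follow from Theorems \ref{thm:exist}, \ref{thm:count} c) and \ref{thm:main}. In the cases of the last sentence, either $\Oh(T)=\{\pm1\}$ or $|E_X|=2$, so the action on $E_X$ is trivial.

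We may assume $r\geq9$. For odd $p$ the space $T/pT$ is non-degenerate, and for $r=10$ it is $\uu^6$ because $\det T$ is a square. So the condition on $T/pT$ in Definition \ref{def:adm} holds whenever $r\geq13-k$.

\emph{The space $E_X$.} By (L1), $q_T$ is determined by $a$, $\delta$ and $r-18$ modulo 8. If $\delta=0$, then $E_X=A_T$ is $\uu^{a/2}$ for $r=10,18$ and $\uu^{a/2-1}\oplus\vv$ for $r=14$. If $\delta=1$, then $q_T\simeq\uu^j\oplus\langle\frac12\rangle^\alpha\oplus\langle-\frac12\rangle^\beta$, where $\alpha-\beta\equiv r-18$ modulo 8 and $\alpha+\beta>0$ is as small as possible. Hence $E_X$ is the sum of $\uu^j$ and of $[0]$, $0$, $[1]$, $\vv$, $\vv\oplus[0]$ for $r-18\equiv0,\pm1,\pm2,\pm3,4$ respectively.

\emph{The number $\kappa_X$.} Write $T\otimes\Z_2=L_0\oplus L_1(2)$, with $L_0,L_1$ unimodular and $L_0$ even of rank $2g$. If $\delta=1$, then $T/2T_{E_X}\simeq (L_0/2L_0)\oplus[1]\simeq\uu^g\oplus[1]$, so $\kappa_X=2-g$. If $\delta=0$, then $T/2T_{E_X}\simeq L_0/2L_0$ and $E_X\simeq L_1/2L_1$. An even unimodular $\Z_2$-lattice reduces to a sum of hyperbolic planes if and only if its determinant is $\pm1$ modulo 8. As $\det T=\pm2^a$, this holds for both $L_0$ and $L_1$ or for neither. So $\kappa_X=3-g$ for $r=10,18$ and $\kappa_X=2-g$ for $r=14$. The table lists all the triples with $r\geq9$ and $\kappa_X\geq0$.

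\emph{The count.} If $h(E_X)\leq k$, all the subspaces of codimension at most $\kappa_X$ are $k$-admissible. If $\dim E_X-\kappa_X>2k$ none is, and if $\kappa_X=0$ only $E_X$ has to be tested. For the other entries we use Section \ref{subsec:counts} and the following description of the subspaces $Z^\perp$ of codimension 1 and 2 in $\uu^m\oplus\vv$:
$$\begin{array}{c|l|c}
Z&Z^\perp&h(Z^\perp)\\ \hline
{[1]}&\uu^m\oplus[1]&m+1\\
{[0]}&\uu^{m-1}\oplus\vv\oplus[0]&m+2\\
\vv&\uu^m&m\\
\uu&\uu^{m-1}\oplus\vv&m+1\\
{[1]}\oplus[0]&\uu^{m-1}\oplus[1]\oplus[0]&m+1\\
{[0]}^2&\uu^{m-2}\oplus\vv\oplus[0]^2&m+2
\end{array}$$
\begin{itemize}
\item For $(15,7,1)$ we get $n_3=36+(651-45)=642$. For $(14,6,0)$ and $(13,7,1)$ we get $n_3=36$.
\item For $(13,9,1)$ we get $n_4=136+(10795-1071)=9860$ and $n_3=1632$.
\item For $(14,8,1)$ the space is $\uu^2\oplus\vv\oplus[0]$. The subspaces of codimension at most 2 which miss the radical are its 64 complements and 32 lifts of each hyperplane of $\uu^2\oplus\vv$. For a subspace which contains the radical, $h$ is one more than for its image in $\uu^2\oplus\vv$. So $n_4=64+32\cdot63+642=2722$ and $n_3=32\cdot36+120=1272$.
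\item In the same way $n_3=16+10=26$ for $(14,6,1)$, and $n_4=256$ for $(10,10,1)$.
\item For $(12,10,1)$ the space is $\uu^4\oplus[1]$, and 136 of its hyperplanes are isometric to $\uu^4$. A subspace of dimension 7 is 4-admissible if and only if it contains $\uu^3$. Those which contain the radical correspond to the 5440 non-degenerate planes of the symplectic space $E_X/[1]$. The others are lifts of the 255 hyperplanes of $E_X/[1]$. Among the 128 lifts of a hyperplane, 64 are $\uu^3\oplus[1]$, 36 are $\uu^3\oplus[0]$ and 28 are $\uu^2\oplus\vv\oplus[0]$. So $n_4=136+5440+255\cdot100=31076$.
\item For $(12,8,1)$, $n_3=36$ is the number of hyperplanes $\uu^3$ in $\uu^3\oplus[1]$.
\item For $(11,11,1)$ and $(10,10,0)$, $n_4=67456$ is the number of hyperbolic planes in $\uu^5$.\qedhere
\end{itemize}
\end{proof}

\begin{example}
On $X_{(20,2,1)}$ one has $T=\langle2\rangle^2$ and $E_X=[1]$. The subspace $D=0$ gives the Morrison--Nikulin involutions, with $T_Y=\langle4\rangle^2$, and $D=E_X$ gives $Y\simeq X$. So two of the translations listed in \cite{CG} for this surface are conjugate exactly when their quotients have the same discriminant group, $(\Z/4\Z)^2$ or $(\Z/2\Z)^2$.
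\end{example}

\begin{rem}
In \cite[Section 7.1]{CG} certain symplectic involutions of $X_{(r,22-r,\delta)}$ are constructed which act non-trivially on the base of an elliptic fibration. Apart from one example, it is left open there whether they are translations for another fibration. The table shows that they always are if $r\geq16$, and that on each of these surfaces with $r\leq15$ some symplectic involution is not a translation.
\end{rem}

\section{Appendix: Tables}\label{sec:tables}
\subsection{Subspaces of quadratic spaces over $\F_2$}\label{subsec:counts}
Let $W$ be $\uu^m$ (type $\varepsilon=1$) or $\uu^{m-1}\oplus\vv$ (type $\varepsilon=-1$). It has $s_m=2^{m-1}(2^m+\varepsilon)-1$ non-zero singular vectors. Counting bases, one finds $2^{2m-2}(2^{2m}-1)/3$ non-degenerate planes, of which $2^{2m-3}s_m$ are hyperbolic, and $s_ms_{m-1}/3$ totally singular planes.
$$\begin{array}{|c|c|c|c|c|c|}
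\hline
W&\text{lines }[1]&\text{all planes}&\text{planes }\uu&\text{planes }\vv&\text{planes }[0]^2\\ \hline
\uu\oplus\vv&10&35&10&10&0\\
\uu^2\oplus\vv&36&651&216&120&45\\
\uu^3\oplus\vv&136&10795&3808&1632&1071\\
\uu^4&120&10795&4320&1120&1575\\
\uu^5&496&174251&67456&19840&23715\\ \hline
\end{array}$$
The lifts to $W\oplus[1]$ of a subspace $Z\subset W$ correspond bijectively to the quadratic forms on $Z$ with the given polar form. If $Z$ is non-degenerate of dimension $2m$, then $2^{m-1}(2^m+\varepsilon)$ of these forms have type $\varepsilon$. In particular $\uu^3$ occurs 36 times for $m=3$, and $\uu^4$ occurs 136 times for $m=4$.

\subsection{Conjugacy classes on $X_{(r,a,\delta)}$}\label{subsec:table}
For a very general $X_{(r,a,\delta)}$, the column $n_4$ gives the number of conjugacy classes of symplectic involutions, and $n_3$ that of van Geemen--Sarti involutions.

\smallskip\noindent Case $g=0$:
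$$\begin{array}{|c|c|c|r|r|}
\hline
(r,a,\delta)&E_X&\kappa_X&n_4&n_3\\ \hline
(20,2,1)&[1]&2&2&2\\
(19,3,1)&\uu&2&5&5\\
(18,4,0)&\uu^2&3&66&66\\
(18,4,1)&\uu\oplus[0]&2&15&15\\
(17,5,1)&\uu^2&2&51&51\\
(16,6,1)&\uu^2\oplus[1]&2&187&187\\
(15,7,1)&\uu^2\oplus\vv&2&715&642\\
(14,8,1)&\uu^2\oplus\vv\oplus[0]&2&2722&1272\\
(13,9,1)&\uu^3\oplus\vv&2&9860&1632\\
(12,10,1)&\uu^4\oplus[1]&2&31076&0\\
(11,11,1)&\uu^5&2&67456&0\\ \hline
\end{array}$$
Case $g=1$:
$$\begin{array}{|c|c|c|r|r|}
\hline
(r,a,\delta)&E_X&\kappa_X&n_4&n_3\\ \hline
(19,1,1)&0&1&1&1\\
(18,2,0)&\uu&2&5&5\\
(18,2,1)&[0]&1&2&2\\
(17,3,1)&\uu&1&4&4\\
(16,4,1)&\uu\oplus[1]&1&8&8\\
(15,5,1)&\uu\oplus\vv&1&16&16\\
(14,6,0)&\uu^2\oplus\vv&1&64&36\\
(14,6,1)&\uu\oplus\vv\oplus[0]&1&32&26\\
(13,7,1)&\uu^2\oplus\vv&1&64&36\\
(12,8,1)&\uu^3\oplus[1]&1&128&36\\
(11,9,1)&\uu^4&1&256&0\\
(10,10,0)&\uu^5&2&67456&0\\
(10,10,1)&\uu^4\oplus[0]&1&256&0\\ \hline
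\end{array}$$
Case $g\geq2$:
$$\begin{array}{|c|c|c|r|r|}
\hline
(r,a,\delta)&E_X&\kappa_X&n_4&n_3\\ \hline
(18,0,0)&0&1&1&1\\
(17,1,1)&0&0&1&1\\
(16,2,1)&[1]&0&1&1\\
(15,3,1)&\vv&0&1&1\\
(14,4,0)&\uu\oplus\vv&0&1&1\\
(14,4,1)&\vv\oplus[0]&0&1&1\\
(13,5,1)&\uu\oplus\vv&0&1&1\\
(12,6,1)&\uu^2\oplus[1]&0&1&1\\
(11,7,1)&\uu^3&0&1&1\\
(10,8,0)&\uu^4&1&256&0\\
(10,8,1)&\uu^3\oplus[0]&0&1&0\\
(10,6,0)&\uu^3&0&1&1\\
(9,9,1)&\uu^4&0&1&0\\ \hline
\end{array}$$

\end{document}
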